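\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ad}{ad}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pa}{\partial}
\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\calD}{\mathcal D}
\newcommand{\calH}{\mathcal H}
\newcommand{\calL}{\mathcal L}
\newcommand{\calM}{\mathcal M}
\newcommand{\calN}{\mathcal N}
\newcommand{\calT}{\mathcal T}
\newcommand{\calU}{\mathcal U}

\title{The Equivalence Problem for Generalized Airy Operators of Arbitrary Type}
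\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that equivalent generalized Airy operators of type $(n,m)$ are necessarily equal if and only if $(n,m)$ is none of $(2,2q)$, $(2q,2)$, $(3,3)$, $(4,4)$, $(6,6)$. This extends the recent answer of Cao, Feng, Li and Qiu to a question of Katz from coprime types to its exact range of validity. As applications, we show that these operators are irreducible whenever neither of $n,m$ divides the other, and we compute the differential Galois group of every irreducible one. Orthogonal groups, which are absent in the coprime case, occur precisely in the types $(4r,2)$.
\end{abstract}

\section{Introduction}
Throughout, $k$ is an algebraically closed field of characteristic zero, and $R=k(x)[\pa]$ is the ring of differential operators with rational coefficients, so that $\pa f=f\pa+f'$ for $f\in k(x)$. We use \cite{Ore} for divisibility in $R$ and \cite{PS} for differential Galois theory.

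\begin{definition}
Let $\calL_1,\calL_2\in R$ be monic. A nonzero $\calT\in R$ transforms $\calL_1$ into $\calL_2$ if $\calT$ and $\calL_1$ have no common right factor of positive order and $\calL_2\calT$ is a least common left multiple of them. If such a $\calT$ exists, the two operators are called equivalent, and we write $\calL_1\sim\calL_2$.
\end{definition}
The condition means that $\calT$ maps the solution space of $\calL_1$ bijectively onto that of $\calL_2$. After right division by $\calL_1$, one may assume that $\ord(\calT)<\ord(\calL_1)$.

\begin{definition}
Let $n,m\geq1$. We call $\calL=P(\pa)+Q(x)$ a generalized Airy operator of type $(n,m)$ if
\[
P(Y)=Y^n+a_{n-1}Y^{n-1}+\dots+a_0,\qquad Q(x)=b_mx^m+\dots+b_1x,
\]
with coefficients in $k$ and $b_m\neq0$.
\end{definition}

For $\gcd(n,m)=1$, Katz \cite[Theorem 4.2.7]{Katz87} determined the differential Galois group of $\calL$ in terms of the vanishing of $a_{n-1}$ and the self-duality of $\calL$. In order to recognize the self-dual operators, he asked whether equivalence implies equality for such types. We consider his question without any restriction on the type.

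\begin{question}\label{Ques}
For which $(n,m)$ are any two equivalent generalized Airy operators of type $(n,m)$ equal?
\end{question}

Saidane \cite{Sai00} gave criteria for reducibility, equivalence and self-duality in order at most three, and we claim no priority in that range. He also computed the determining factors for general $(n,m)$ \cite{Sai03}, and noted that for $n\leq m$ a right factor of order one forces $n\mid m$ \cite{Sai10}. The strongest earlier result known to us is due to Cao, Feng, Li and Qiu \cite[Theorems 4.4 and 4.6]{CFLQ}. For $\gcd(n,m)=1$ they proved that equivalence implies equality, and deduced that $\calL$ is self-dual exactly when $P$ is even.

In this paper, we answer Question~\ref{Ques} completely. Call a type \emph{exceptional} if it is one of
\[
(2,2q),\quad(2q,2)\quad(q\geq1),\qquad(3,3),\quad(4,4),\quad(6,6).
\]
Equivalence implies equality if and only if the type is not exceptional (Theorem~\ref{THM:main}). The self-duality criterion of \cite{CFLQ} holds if and only if the type is not of the form $(4r,2)$ (Theorem~\ref{THM:selfdual}). We also determine the types in which every operator is irreducible (Theorem~\ref{THM:irreducible}), and we extend Katz's computation of the Galois group to irreducible operators of every type (Theorem~\ref{THM:galois}).

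As in \cite{CFLQ}, we compare formal solutions at infinity. Coprimality is used there to prevent cancellation among the leading terms of $\calT$ applied to one solution. We allow such cancellation and treat all $n$ solutions at once. An equivalence shifts $n$ residues by rational numbers, and an explicit formula for these residues shows that a nonzero shift is possible only in the exceptional types.

Section 2 constructs the formal solutions and computes their residues. Section 3 derives obstructions to equivalence and to factorization. The main results are proved in Section 4.

\section{Formal solutions and their residues}
Let $K=\bigcup_{r\geq1}k((x^{-1/r}))$. The degree of a nonzero $f\in K$ is the largest exponent of $x$ occurring in it, and $o(x^s)$ stands for an element of $K$ that is zero or has degree less than $s$. For $f\in K^\times$ we have
\begin{equation}\label{EQ:logder}
f'/f=(\deg f)\,x^{-1}+o(x^{-1}).
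\end{equation}
Fix a generalized Airy operator $\calL=P(\pa)+Q(x)$ of type $(n,m)$, and put
\[
\mu=\frac mn,\qquad e=\frac{n}{\gcd(n,m)},\qquad
\tau=\frac{(n-1)\mu}{2},\qquad \omega=(n-1)\mu-1,
\]
\[
F=k((x^{-1/e})),\qquad C=\{c\in k: c^n=-b_m\}.
\]
The existence of the roots and of the basis of solutions below is proved in \cite[Section 2]{CFLQ}. We include short proofs, since we need some additional information.

\begin{proposition}\label{PROP:residue}
For each $c\in C$, the equation $P(Y)+Q(x)=0$ has a root $\eta_c=cx^\mu+o(x^\mu)$ in $F$. Let $\rho_c$ be the coefficient of $x^{-1}$ in $\eta_c$. There are $\lambda,\nu\in k$, independent of $c$, such that
\begin{equation}\label{EQ:residue}
\rho_c=\lambda c+\nu c^{-n/m},
\end{equation}
where the first term is absent unless $n\mid m$ and the second is absent unless $m\mid n$.
\end{proposition}
\begin{proof}
Substitute $Y=cx^\mu w$, $s=c^{-1}x^{-\mu}$ and $t=x^{-1}$. The equation becomes
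\[
w^n+a_{n-1}w^{n-1}s+\dots+a_0s^n=B(t),\qquad B(t)=t^mQ(1/t)/b_m,
\]
in which $c$ no longer appears. As $B(0)=1$, the formal implicit function theorem gives a unique solution $w=\sum w_{ij}s^it^j\in k[[s,t]]$ with $w_{00}=1$. Thus
\[
\eta_c=\sum_{i,j\geq0}w_{ij}\,c^{1-i}x^{(1-i)\mu-j}.
\]
Modulo $s^2$, the left side of the equation is $(w+a_{n-1}s/n)^n$. Hence $w\equiv B(t)^{1/n}-a_{n-1}s/n$ modulo $s^2$, and in particular $w_{11}=0$.

The exponent $(1-i)\mu-j$ equals $-1$ only when $(i,j)$ is $(0,1+\mu)$, $(1,1)$ or $(1+1/\mu,0)$. The first pair is integral only if $n\mid m$, and the last only if $m\mid n$. This gives \eqref{EQ:residue}.
\end{proof}

We call the numbers $\rho_c$ the \emph{residues} of $\calL$.

\begin{lemma}\label{LM:h}
For each $c\in C$, the operator $P(\pa+\eta_c)+Q(x)$ annihilates some $h_c\in x^{-\tau}F$ of degree $-\tau$.
\end{lemma}
\begin{proof}
Call this operator $\calN$, and expand it into words in $\pa$ and $\eta_c$. The words without $\pa$ cancel against $Q$. A word with $i$ letters $\eta_c$ and $j\geq1$ letters $\pa$ preserves $x^{-\tau}F$ and raises degrees by at most $i\mu-j$. Since $i+j\leq n$, we have $i\mu-j\leq\omega$, with equality only for the words $\eta_c^{n-1-l}\pa\,\eta_c^{l}$, $0\leq l<n$. As $\sum_l(s+l\mu)=n(s+\tau)$, it follows that
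\[
\calN(x^s)=nc^{n-1}(s+\tau)\,x^{s+\omega}+o(x^{s+\omega}).
\]
The displayed coefficient vanishes only for $s=-\tau$. So the coefficients of $h_c=x^{-\tau}(1+u_1x^{-1/e}+u_2x^{-2/e}+\cdots)$ can be chosen successively, $u_l$ being used to remove the term of degree $\omega-\tau-l/e$ from $\calN(h_c)$.
\end{proof}

Let $\calU$ be a Picard--Vessiot extension of $K$ containing nonzero elements $E_c$ with $E_c'=\eta_cE_c$. When several operators are involved, we choose one $\calU$ for all of them. Its field of constants is $k$. Write $\Gamma$ for its differential Galois group over $K$, and $\Sol(\calM)$ for the space of solutions of $\calM\in R$ in $\calU$. Since $\pa E_c=E_c(\pa+\eta_c)$, the element $z_c=E_ch_c$ lies in $\Sol(\calL)$. By \eqref{EQ:logder},
\begin{equation}\label{EQ:z}
z_c'/z_c=\eta_c-\tau x^{-1}+o(x^{-1}),\qquad z_c'/z_c\in F.
\end{equation}

\begin{definition}
The weight and the symbol of a nonzero $\calT=\sum t_{ij}x^j\pa^i\in k[x][\pa]$ are
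\[
\wt(\calT)=\max\{i\mu+j:t_{ij}\neq0\},\qquad
\sigma_\calT(Y)=\sum_{i\mu+j=\wt(\calT)}t_{ij}Y^i.
\]
\end{definition}
The polynomial $\sigma_\calT$ is nonzero, has degree at most $\ord(\calT)$, and all its exponents are congruent modulo $e$.

\begin{lemma}\label{LM:symbol}
Let $z\in\calU^\times$ satisfy $z'/z=cx^\mu+o(x^\mu)$. Then, for every nonzero $\calT\in k[x][\pa]$,
\[
\calT(z)/z=\sigma_\calT(c)\,x^{\wt(\calT)}+o(x^{\wt(\calT)}).
\]
\end{lemma}
\begin{proof}
The elements $B_i=z^{(i)}/z$ satisfy $B_{i+1}=B_i'+B_1B_i$. By induction, $B_i=c^ix^{i\mu}+o(x^{i\mu})$, and the formula follows.
\end{proof}

\begin{theorem}\label{THM:basis}
The $z_c$, $c\in C$, form a basis of $\Sol(\calL)$, and $\Gamma$ acts on $z_c$ through a character $\chi_c$. For integers $l_c$,
\begin{equation}\label{EQ:characters}
\prod_c\chi_c^{l_c}=1\quad\Longrightarrow\quad\sum_c l_c\,c=0.
\end{equation}
Every $\Gamma$-stable subspace of $\Sol(\calL)$ is spanned by some of the $z_c$.
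\end{theorem}
\begin{proof}
For $\gamma\in\Gamma$, the elements $\gamma(z_c)$ and $z_c$ have the same logarithmic derivative, so their quotient is a constant $\chi_c(\gamma)$. If $\prod\chi_c^{l_c}=1$, then $\prod z_c^{l_c}$ is fixed by $\Gamma$ and lies in $K$. By \eqref{EQ:logder}, its logarithmic derivative has no term in $x^\mu$. By \eqref{EQ:z}, this says $\sum l_cc=0$. In particular the $n$ characters $\chi_c$ are distinct, which gives the remaining assertions.
\end{proof}

\section{Degree and residue obstructions}
We now combine the information at infinity with the absence of finite singularities. Part (1) of the next lemma is \cite[Lemma 4.3]{CFLQ}, and parts (2) and (3) are standard.

\begin{lemma}\label{LM:finite}
Let $\calL,\calL_1,\calL_2$ be generalized Airy operators of order $n$.
\begin{enumerate}
\item[(1)] If $\calT$ transforms $\calL_1$ into $\calL_2$ and $\ord(\calT)<n$, then $\calT\in k[x][\pa]$.
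\item[(2)] If $\calM=\pa^r-g\,\pa^{r-1}+\cdots\in R$ is a right factor of $\calL$, then the coefficient of $x^{-1}$ in the expansion of $g$ at infinity is a nonnegative integer.
\item[(3)] The differential Galois group of $\calL$ over $k(x)$ is connected.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x_0\in k$ and $\mathcal O=k[[x-x_0]]$. A monic operator of order $n$ with polynomial coefficients has $n$ solutions in $\mathcal O$ whose Wronskian matrix is invertible over $\mathcal O$. They span all its solutions in $k((x-x_0))$.

(1) Let $f_1,\dots,f_n$ be such solutions of $\calL_1$. Each $\calT(f_j)$ solves $\calL_2$ and so lies in $\mathcal O$. The row $(\calT(f_j))_j$ is the row of coefficients of $\calT$ times the Wronskian matrix. Hence these coefficients have no pole at any $x_0$.

(2) Write $\calL=\calM_1\calM$. Then $\calM$ maps the $n$-dimensional space of solutions of $\calL$ in $\mathcal O$ to a space of solutions of $\calM_1$, which has dimension at most $n-r$. So $\calM$ has $r$ independent solutions in $\mathcal O$, and $g$ is the logarithmic derivative of their Wronskian. Thus the residue of $g$ at every $x_0$ is a nonnegative integer. The coefficient in question is the sum of these residues.

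(3) The fixed field of the identity component is a finite Galois extension of $k(x)$. Like the whole Picard--Vessiot field, it embeds in $k((x-x_0))$ for every $x_0$. It is therefore unramified outside infinity, and hence trivial by the Riemann--Hurwitz formula.
\end{proof}

For two operators $\calL_i=P_i(\pa)+Q_i(x)$, we write $\eta_{i,c}$, $\rho_{i,c}$, $z_{i,c}$ for the objects of Section 2.

\begin{theorem}\label{THM:obstruction}
Let $\calL_1,\calL_2$ be generalized Airy operators of type $(n,m)$, and let $\calT$ be an operator of order less than $n$ that transforms $\calL_1$ into $\calL_2$. Then $Q_1$ and $Q_2$ have the same leading coefficient. Put $\kappa_c=\rho_{2,c}-\rho_{1,c}$ for $c\in C$.
\begin{enumerate}
\item[(1)] Each $\kappa_c$ lies in $\frac1e\Z$, and $\wt(\calT)=\max_c\kappa_c$.
\item[(2)] If all $\kappa_c$ vanish, then $\calL_1=\calL_2$.
\item[(3)] If $\calD=\calL_2-\calL_1$ is nonzero, then $\wt(\calD)=\omega$, and $\sigma_\calD(c)=-nc^{n-1}\kappa_c$ for all $c\in C$.
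\end{enumerate}
\end{theorem}
\begin{proof}
The bijection $\calT:\Sol(\calL_1)\to\Sol(\calL_2)$ commutes with $\Gamma$. By Theorem~\ref{THM:basis}, $\calT(z_{1,c})$ is therefore a nonzero constant multiple of some $z_{2,\tilde c}$. Put $f_c=\calT(z_{1,c})/z_{1,c}$, which lies in $F^\times$ by \eqref{EQ:z}. Taking logarithmic derivatives and using \eqref{EQ:logder} and \eqref{EQ:z}, we obtain
\begin{equation}\label{EQ:shift}
\eta_{2,\tilde c}-\eta_{1,c}=(\deg f_c)\,x^{-1}+o(x^{-1}).
\end{equation}
Hence $\tilde c=c$, so that the leading coefficients of $Q_1$ and $Q_2$ agree. Moreover $\kappa_c=\deg f_c\in\frac1e\Z$.

(1) By Lemma~\ref{LM:finite}, $\calT\in k[x][\pa]$. By Lemma~\ref{LM:symbol}, $\deg f_c\leq\wt(\calT)$, with equality when $\sigma_\calT(c)\neq0$. Since $\sigma_\calT$ has degree less than $n=|C|$, equality holds for some $c$.

(2) By (1), $\wt(\calT)=0$, that is, $\calT\in k^\times$. The two monic operators then have the same solution space, so they are equal.

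(3) Put $d_c=(P_2-P_1)(\eta_{1,c})+Q_2-Q_1$. By the definition of the symbol,
\[
d_c=\sigma_\calD(c)\,x^{\wt(\calD)}+o(x^{\wt(\calD)}).
\]
On the other hand, $P_i(\eta_{i,c})+Q_i=0$ and \eqref{EQ:shift} give
\[
d_c=P_2(\eta_{1,c})-P_2(\eta_{2,c})=-nc^{n-1}\kappa_c\,x^\omega+o(x^\omega).
\]
Some $\sigma_\calD(c)$ is nonzero because $\ord(\calD)<n$, and some $\kappa_c$ is nonzero by (2). So both $\wt(\calD)$ and $\omega$ equal $\max_c\deg d_c$, and comparing coefficients finishes the proof.
\end{proof}

\begin{theorem}\label{THM:factor}
Suppose that a generalized Airy operator $\calL$ of type $(n,m)$ has a right factor of order $r$ in $R$, with $0<r<n$. Then there is a subset $I\subset C$ with $r$ elements, stable under multiplication by the $e$-th roots of unity, such that
\[
\sum_{c\in I}\rho_c-\frac{r(n-r)\mu}{2}\in\Z_{\geq0}.
\]
\end{theorem}
\begin{proof}
Let $\calM=\pa^r-g\,\pa^{r-1}+\cdots$ be the factor. Then $\Sol(\calM)$ is a $\Gamma$-stable subspace of $\Sol(\calL)$ of dimension $r$. So it has a basis $(z_c)_{c\in I}$ with $|I|=r$.

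Let $\calM_0\in k[x][\pa]$ be obtained from $\calM$ by clearing denominators on the left. By Lemma~\ref{LM:symbol}, $\sigma_{\calM_0}$ vanishes on $I$. Having degree at most $r$, it has no other roots. Its exponents are congruent modulo $e$, so $I$ has the stated stability.

The Wronskian of this basis is $W=\Delta\prod_{c\in I}z_c$, where $\Delta=\det(z_c^{(i)}/z_c)_{0\leq i<r,\,c\in I}$. By Lemma~\ref{LM:symbol} and Vandermonde's formula, $\deg\Delta=r(r-1)\mu/2$. By \eqref{EQ:logder} and \eqref{EQ:z}, the coefficient of $x^{-1}$ in $g=W'/W$ is
\[
\sum_{c\in I}\rho_c-r\tau+\frac{r(r-1)\mu}{2}=\sum_{c\in I}\rho_c-\frac{r(n-r)\mu}{2}.
\]
Now apply Lemma~\ref{LM:finite}(2).
\end{proof}

\section{Main results}
We begin by constructing equivalent operators. Part (1) of the following lemma is the classical Darboux transformation. Part (2) is the next case of the continuant identities of the noncommutative Euclidean algorithm; see \cite{Cohn}.

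\begin{lemma}\label{LM:continuant}
Let $\calA,\calB,\calN\in R$ and $\beta\in k^\times$. Let $\calL_1,\calL_2$ be monic of the same order and given by one of
\begin{enumerate}
\item[(1)] $\calL_1=\calA\calB+\beta$, \quad $\calL_2=\calB\calA+\beta$;
\item[(2)] $\calL_1=\calA\calN\calB+\beta(\calA+\calB)$, \quad $\calL_2=\calB\calN\calA+\beta(\calA+\calB)$.
\end{enumerate}
Then $\calL_1\sim\calL_2$.
\end{lemma}
\begin{proof}
In case (1) put $\calT=\calB$. Then $\calL_2\calT=\calB\calL_1$, and $\calL_1(z)=\calT(z)=0$ implies $\beta z=0$.

In case (2) put $\calT=\calN\calB+\beta$. Expanding both sides shows that $\calL_2\calT=(\calB\calN+\beta)\calL_1$. Suppose that $\calL_1(z)=\calT(z)=0$. Since $\calL_1=\calA\calT+\beta\calB$, we get $\calB(z)=0$, and then $\beta z=\calT(z)=0$.

In both cases $\calT$ maps the solution space of $\calL_1$ injectively, hence bijectively, to that of $\calL_2$.
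\end{proof}

\begin{proposition}\label{PROP:examples}
For every $q\geq1$, the following equivalences hold:
\begin{align}
\pa^2-x^{2q}-qx^{q-1}+1&\sim\pa^2-x^{2q}+qx^{q-1}+1,\label{EX:a}\\
\pa^{2q}-q\pa^{q-1}-x^2+1&\sim\pa^{2q}+q\pa^{q-1}-x^2+1,\label{EX:b}\\
\pa^3+2\pa+x^3-x+1&\sim\pa^3-\pa+x^3+2x+1,\label{EX:c}\\
\pa^4-4\pa^2+4x^4+8x^2&\sim\pa^4+4\pa^2+4x^4-8x^2,\label{EX:d}\\
\pa^6-12\pa^4+27x^6+108x^4&\sim\pa^6+12\pa^4+27x^6-108x^4.\label{EX:e}
\end{align}
\end{proposition}
\begin{proof}
The first three are Lemma~\ref{LM:continuant}(1) with $\beta=1$ and with $(\calA,\calB)$ equal, respectively, to
\[
(\pa+x^q,\ \pa-x^q),\qquad(\pa^q+x,\ \pa^q-x),\qquad(\pa^2-x\pa+x^2,\ \pa+x).
\]
For the last two, let $p\in\{2,3\}$ and put
\[
X=px^2,\qquad Z=\pa^2,\qquad\theta=x\pa+\tfrac12,\qquad\calN=X+Z,\qquad\calH=p\theta.
\]
We have $\theta X=X(\theta+2)$, $\theta Z=Z(\theta-2)$, and
\[
XZ=p(\theta-\tfrac12)(\theta-\tfrac32),\qquad ZX=p(\theta+\tfrac12)(\theta+\tfrac32).
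\]
Therefore $\calN^2=X^2+Z^2+2p\theta^2+\frac{3p}{2}$, and
\[
[\calN,\calH]=2p(Z-X),\qquad[\calN^2,\calH]=4p(Z^2-X^2).
\]
Take $\calA=\calN+\calH$ and $\calB=\calN-\calH$. For $p=2$,
\[
(\calN\pm\calH)(\calN\mp\calH)=\calN^2-\calH^2\mp[\calN,\calH]=X^2+Z^2+3\mp4(Z-X).
\]
Lemma~\ref{LM:continuant}(1) with $\beta=-3$ gives \eqref{EX:d}. For $p=3$, the relations above yield
\begin{align*}
X^2Z+XZX+ZX^2&=X\bigl(9\theta^2+18\theta+\tfrac{123}{4}\bigr),\\
Z^2X+ZXZ+XZ^2&=Z\bigl(9\theta^2-18\theta+\tfrac{123}{4}\bigr),\\
\calH\calN\calH&=X(9\theta^2+18\theta)+Z(9\theta^2-18\theta).
\end{align*}
Consequently,
\begin{align*}
(\calN\pm\calH)\,\calN\,(\calN\mp\calH)&=\calN^3-\calH\calN\calH\mp[\calN^2,\calH]\\
&=X^3+Z^3+\tfrac{123}{4}\calN\mp12(Z^2-X^2).
\end{align*}
Since $\calA+\calB=2\calN$, Lemma~\ref{LM:continuant}(2) with $\beta=-123/8$ gives \eqref{EX:e}.
\end{proof}

\begin{theorem}\label{THM:main}
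Let $n,m\geq1$. There exist two distinct equivalent generalized Airy operators of type $(n,m)$ if and only if $(n,m)$ is one of
\[
(2,2q),\quad(2q,2)\quad(q\geq1),\qquad(3,3),\quad(4,4),\quad(6,6).
\]
For any such pair $\calL_i=P_i(\pa)+Q_i(x)$, the following hold.
\begin{enumerate}
\item[(1)] In type $(2,2q)$ with $q\geq2$, $P_1-P_2$ is constant and $\deg(Q_1-Q_2)=q-1$.
\item[(2)] In type $(2q,2)$, $Q_1=Q_2$ and $\deg(P_1-P_2)=q-1$.
\item[(3)] In type $(n,n)$, $\max\{\deg(P_1-P_2),\deg(Q_1-Q_2)\}=n-2$.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition~\ref{PROP:examples} provides a pair in each listed type.

Conversely, let $\calL_1\sim\calL_2$ be distinct and of type $(n,m)$. By Theorem~\ref{THM:obstruction}, the $\kappa_c$ are rational and not all zero, and $\omega=\wt(\calL_2-\calL_1)\geq0$. The last inequality reads $(n-1)m\geq n$, so $n,m\geq2$. By Proposition~\ref{PROP:residue}, there are constants $\lambda,\nu$ with
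\[
\kappa_c=\lambda c+\nu c^{-n/m}\qquad(c\in C),
\]
where the first term occurs only if $n\mid m$ and the second only if $m\mid n$. So one of $n,m$ divides the other. Fix $c$ with $\kappa_c\neq0$, and let $\zeta$ be a primitive $n$-th root of unity.

Suppose that $n\mid m$ and $n<m$. Then $\zeta=\kappa_{\zeta c}/\kappa_c$ is rational. Hence $n=2$ and $m$ is even.

Suppose that $m\mid n$ and $m<n$. Then $\zeta^{-n/m}=\kappa_{\zeta c}/\kappa_c$ is a rational primitive $m$-th root of unity. Hence $m=2$ and $n$ is even.

Suppose finally that $n=m$. Then
\[
\kappa_{\zeta c}+\kappa_{\zeta^{-1}c}=(\zeta+\zeta^{-1})\kappa_c,
\]
so $\zeta+\zeta^{-1}\in\Q$. Hence $[\Q(\zeta):\Q]\leq2$, and $n\in\{2,3,4,6\}$.

Assertions (1)--(3) restate $\wt(\calL_2-\calL_1)=\omega$, because $(\mu,\omega)$ equals $(q,q-1)$, $(1/q,(q-1)/q)$ and $(1,n-2)$ in the three cases.
\end{proof}

We do not list all equivalent pairs of exceptional type. For a given pair, however, Theorem~\ref{THM:obstruction} computes the weight of $\calT$ from the leading terms of $\calL_2-\calL_1$. The relation $\calL_2\calT\in R\calL_1$ then becomes a finite linear system over $k$.

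The adjoint of $\calL=P(\pa)+Q(x)$ is $\calL^*=(-1)^n(P(-\pa)+Q(x))$, a generalized Airy operator of the same type. We call $\calL$ \emph{self-dual} if $\calL\sim\calL^*$.

\begin{theorem}\label{THM:selfdual}
If $(n,m)$ is not of the form $(4r,2)$, then a generalized Airy operator of type $(n,m)$ is self-dual if and only if $P\in k[Y^2]$. Every type $(4r,2)$ contains a self-dual operator with $P\notin k[Y^2]$.
\end{theorem}
\begin{proof}
If $P\in k[Y^2]$, then $\calL^*=\calL$. Suppose that $\calL$ is self-dual. Theorem~\ref{THM:obstruction} gives $(-1)^nb_m=b_m$, so $n$ is even. If $P\notin k[Y^2]$, then $\calL^*-\calL=P(-\pa)-P(\pa)$ is nonzero and has odd order. By Theorem~\ref{THM:obstruction}(3), this order is $\omega/\mu=n-1-n/m$, so $n/m$ is an even integer. The type is exceptional by Theorem~\ref{THM:main}, and hence it is $(4r,2)$ for some $r$.

For $q=2r$, the two sides of \eqref{EX:b} are adjoint to each other. This proves the last assertion.
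\end{proof}

\begin{theorem}\label{THM:irreducible}
All generalized Airy operators of type $(n,m)$ are irreducible in $R$ if and only if $\min\{n,m\}=1$ or neither of $n,m$ divides the other.
\end{theorem}
\begin{proof}
The case $n=1$ is trivial. If $m=1$, then $e=n$, and no set $I$ as in Theorem~\ref{THM:factor} exists. If neither of $n,m$ divides the other, then all $\rho_c$ vanish by Proposition~\ref{PROP:residue}. The number in Theorem~\ref{THM:factor} would then be negative, so there is no proper factor.

Now let $n\geq2$ and $n\mid m$. Right division in $k[x][\pa]$ gives $\pa^n=\calM(\pa-x^{m/n})+p(x)$, where $p$ is monic of degree $m$. Thus $\pa^n-p(x)$ is reducible and of type $(n,m)$. Apply to it the automorphism $x\mapsto\pa$, $\pa\mapsto-x$ of $k[x][\pa]$. Up to sign, the result is a generalized Airy operator of type $(m,n)$ with the right factor $\pa^{m/n}+x$, whose order is less than $m$. This covers the remaining types.
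\end{proof}

To compute Galois groups we need a theorem of Kostant, in the form given in \cite[Theorem 1.2]{Katz90}. It carries over from $\mathbb C$ to $k$ by the Lefschetz principle.

\begin{lemma}[Kostant]\label{LM:Kostant}
Let $\mathfrak g\subset\mathfrak{gl}(V)$ be a semisimple Lie algebra acting irreducibly on $V$. If $\mathfrak g$ contains $\diag(1,0,\dots,0,-1)$ with respect to some basis, then $\mathfrak g$ is $\mathfrak{sl}(V)$, $\mathfrak{so}(V)$ or, for even $\dim V$, $\mathfrak{sp}(V)$.
\end{lemma}

Step 1 of the next proof follows the method of Katz and of Katz and Pink \cite{Katz87,KP}, and uses Gabber's torus trick \cite[Theorem 1.0]{Katz90}. The new point is the decision among the three resulting groups.

\begin{theorem}\label{THM:galois}
Let $\calL$ be an irreducible generalized Airy operator of type $(n,m)$ with $n\geq2$, and let $G$ be its differential Galois group over $k(x)$. Suppose first that $a_{n-1}=0$.
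\begin{enumerate}
\item[(1)] If $\calL$ is not self-dual, then $G=\SL_n$.
\item[(2)] If $\calL$ is self-dual, $(n,m)=(4r,2)$, and $-a_{2r-1}^2/b_2$ is the square of an odd integer, then $G=\SO_n$.
\item[(3)] For all other self-dual $\calL$, we have $G=\Sp_n$.
\end{enumerate}
If $a_{n-1}\neq0$, then $G=k^\times G_0$, where $G_0$ is the group of $\calL_0=P(\pa-a_{n-1}/n)+Q(x)$.
\end{theorem}
\begin{proof}
Assume that $a_{n-1}=0$ in Steps 1--3.

\emph{Step 1: $G$ is $\SL_n$, $\SO_n$ or $\Sp_n$.} The Wronskian of $\calL$ is constant, so $G\subset\SL_n$. The group $G$ is connected by Lemma~\ref{LM:finite} and acts irreducibly on $\Sol(\calL)$. Hence its Lie algebra $\mathfrak g$ is semisimple and acts irreducibly.

In the basis $(z_c)$, the image of $\Gamma$ is a closed diagonal subgroup of $G$. It is defined by the characters that are trivial on it. By \eqref{EQ:characters}, its Lie algebra, and hence $\mathfrak g$, contains $H=\diag(c)_{c\in C}$.

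After division by one element of $C$ and an embedding of $\Q(\zeta)$ in $\mathbb C$, the set $C$ lies on a circle centred at $0$. Two chords of a circle that are equal as vectors either coincide or are symmetric about the centre. So, for $c_1,\dots,c_4\in C$,
\begin{equation}\label{EQ:chords}
c_1-c_2=c_3-c_4\neq0\quad\Longrightarrow\quad(c_3,c_4)\in\{(c_1,c_2),(-c_2,-c_1)\}.
\end{equation}
Let $J=\diag(J_c)$ have entry $1$ at some $c_0\in C$, entry $-1$ at another element of $C$, and zeros elsewhere. If $n$ is even, take the second element to be $-c_0$, so that $J_{-c}=-J_c$. If $n$ is odd, the second alternative in \eqref{EQ:chords} cannot occur. In both cases $J_{c_1}-J_{c_2}$ depends only on $c_1-c_2$.

Thus $\ad J$ is a scalar on each eigenspace of $\ad H$, and so it preserves $\mathfrak g$. Derivations of $\mathfrak g$ are inner, so by Schur's lemma $J$ differs from an element of $\mathfrak g$ by a scalar. Taking traces gives $J\in\mathfrak g$, and Lemma~\ref{LM:Kostant} applies.

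\emph{Step 2: the invariant form.} With $a_n=1$, Lagrange's concomitant
\[
\langle u,v\rangle=\sum_{l=1}^na_l\sum_{i+j=l-1}(-1)^ju^{(i)}v^{(j)}
\]
satisfies $\langle u,v\rangle'=v\calL(u)-(-1)^nu\calL^*(v)$. It gives the usual perfect $G$-invariant pairing $\Sol(\calL)\times\Sol(\calL^*)\to k$. So $\calL$ is self-dual exactly when $G$ preserves a nondegenerate bilinear form, and (1) follows from Step 1.

Now let $\calT$ transform $\calL$ into $\calL^*$, with $\ord(\calT)<n$. Then $n$ is even, and the invariant form is $\Phi(u,v)=\langle u,\calT(v)\rangle$, unique up to a scalar. By Step 1 and $\SL_2=\Sp_2$, the group $G$ is $\SO_n$ if $\Phi$ is symmetric and $\Sp_n$ if $\Phi$ is alternating, and one of these cases holds.

Put $s=(n-1)\mu+\wt(\calT)$. The logarithmic derivative of $\calT(z_{-c})$ has leading term $-cx^\mu$. Applying Lemma~\ref{LM:symbol} to $z_c$, $z_{-c}$ and $\calT(z_{-c})$, we find
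\[
\Phi(z_c,z_{-c})=\bigl(nc^{n-1}\sigma_\calT(-c)\,x^s+o(x^s)\bigr)z_cz_{-c}.
\]
Choose $c$ with $\sigma_\calT(c)\neq0$, and compare this with the same formula for $-c$. The quotient of the two left sides is a constant, so
\begin{equation}\label{EQ:sign}
\frac{\Phi(z_c,z_{-c})}{\Phi(z_{-c},z_c)}=-\frac{\sigma_\calT(-c)}{\sigma_\calT(c)}.
\end{equation}

\emph{Step 3: the sign.} If $\calL^*=\calL$, take $\calT=1$. Then $\Phi$ is alternating by \eqref{EQ:sign}. The condition in (2) fails here, since all odd coefficients of $P$ vanish.

Otherwise Theorem~\ref{THM:selfdual} shows that $(n,m)=(2q,2)$ with $q=2r$, so $\mu=1/q$. By Theorem~\ref{THM:obstruction}(3), the symbol of $\calL^*-\calL$ is $-2a_{q-1}Y^{q-1}$, and $q\kappa_c=a_{q-1}c^{-q}$. By Theorem~\ref{THM:obstruction}(1), the integer $\ell=q\wt(\calT)$ therefore satisfies
\[
\ell^2=-a_{q-1}^2/b_2.
\]
Every exponent of $\sigma_\calT$ is congruent to $\ell$ modulo the even number $q$. So the quotient \eqref{EQ:sign} is $(-1)^{\ell+1}$, and $\Phi$ is symmetric exactly when $\ell$ is odd. This proves (2) and (3).

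\emph{Step 4: $a_{n-1}\neq0$.} The operator $\calL_0$ is irreducible and has no term in $\pa^{n-1}$. We have $\Sol(\calL)=E\cdot\Sol(\calL_0)$, where $E\neq0$ and $E'=-(a_{n-1}/n)E$. The Galois group of $k(x)(E)$ is $k^\times$, while $G_0$ is connected and semisimple. These two groups have no nontrivial common quotient. Hence the group of the compositum is $k^\times\times G_0$, and its image on $\Sol(\calL)$ is $k^\times G_0$.
\end{proof}

In particular, suppose that neither of $n,m$ divides the other and that $a_{n-1}=0$. Then Theorems~\ref{THM:selfdual}, \ref{THM:irreducible} and \ref{THM:galois} give $G=\Sp_n$ if $P$ is even and $G=\SL_n$ otherwise. Finally, the orthogonal case occurs in every type in which it is allowed.

\begin{theorem}
For every even $q\geq2$, the differential Galois group of
\[
\calL=\pa^{2q}+(q+1)\pa^{q-1}-x^2
\]
is $\SO_{2q}$.
\end{theorem}
\begin{proof}
Here $e=q$, $\mu=1/q$ and $c^{2q}=1$. From $\eta_c^{2q}-x^2=-(q+1)\eta_c^{q-1}$ we get
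\[
\eta_c=cx^{1/q}-\frac{q+1}{2q\,c^q}\,x^{-1}+o(x^{-1}).
\]
A set $I$ as in Theorem~\ref{THM:factor} would be one of the two sets $\{c:c^q=\pm1\}$. The corresponding number $\mp\frac{q+1}{2}-\frac q2$ is not an integer, so $\calL$ is irreducible.

Put $\vartheta=x\pa$ and $\calT=\pa^{q+1}+\vartheta+\frac32$. We have $\pa^j\vartheta=(\vartheta+j)\pa^j$, $x^2\vartheta=(\vartheta-2)x^2$, and
\[
\pa^{q+1}x^2=x^2\pa^{q+1}+(q+1)(2\vartheta+q)\pa^{q-1}.
\]
These rules show that $\calL^*\calT$ and $(\calT-2)\calL$ are both equal to
\[
\pa^{3q+1}+(\vartheta+q+\tfrac12)\bigl(\pa^{2q}-(q+1)\pa^{q-1}\bigr)-x^2\pa^{q+1}-(\vartheta-\tfrac12)x^2.
\]
Since $\calL$ is irreducible and $\ord(\calT)<2q$, the operator $\calT$ transforms $\calL$ into $\calL^*$. As $-a_{q-1}^2/b_2=(q+1)^2$, Theorem~\ref{THM:galois}(2) applies.
\end{proof}

\begin{thebibliography}{CFLQ26}
\bibitem[CFLQ26]{CFLQ} Y. Cao, R. Feng, Y. Li and R. Qiu, The equivalence problem for generalized Airy operators, arXiv:2607.00359, 2026.
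\bibitem[Coh06]{Cohn} P. M. Cohn, \emph{Free Ideal Rings and Localization in General Rings}, Cambridge University Press, 2006.
\bibitem[Kat87]{Katz87} N. M. Katz, On the calculation of some differential Galois groups, \emph{Invent. Math.} 87 (1987), 13--61.
\bibitem[Kat90]{Katz90} N. M. Katz, \emph{Exponential Sums and Differential Equations}, Annals of Mathematics Studies 124, Princeton University Press, 1990.
\bibitem[KP87]{KP} N. M. Katz and R. Pink, A note on pseudo-CM representations and differential Galois groups, \emph{Duke Math. J.} 54 (1987), 57--65.
\bibitem[Ore33]{Ore} O. Ore, Theory of non-commutative polynomials, \emph{Ann. of Math.} 34 (1933), 480--508.
\bibitem[PS03]{PS} M. van der Put and M. F. Singer, \emph{Galois Theory of Linear Differential Equations}, Springer, 2003.
\bibitem[Sai00]{Sai00} L. Saidane, Propri\'et\'es alg\'ebriques des op\'erateurs d'Airy de petit ordre, \emph{Ann. Fac. Sci. Toulouse Math.} (6) 9 (2000), 519--550.
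\bibitem[Sai03]{Sai03} L. Saidane, Classe d'\'equivalence formelle d'un D-module d'Airy, arXiv:math/0306170, 2003.
\bibitem[Sai10]{Sai10} L. Saidane, The reducibility of an Airy operator, arXiv:1002.4128, 2010.
\end{thebibliography}
\end{document}
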